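# A short proof of the Meeks–Tinaglia area bound for triply periodic constant mean curvature surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meeks and Tinaglia proved that closed embedded surfaces of fixed genus in a flat 3-torus, with constant mean curvature in a compact interval of $(0,\infty)$, have bounded area. We give a short direct proof using the maximum principle and the Gauss–Bonnet theorem. It yields the explicit inequality
$$\operatorname{Area}(M)\le 4HV-\frac{2\pi\chi(M)}{3H^2},$$
where $V$ is the enclosed volume. Equality holds for round spheres and round cylinders.

## 1. Introduction

The mean curvature $H$ is the average of the principal curvatures. The genus of a disconnected surface is the sum of the genera of its components. We write $|M|$ for the area of $M$.

**Theorem A** (Meeks–Tinaglia [MT, Theorem 1.1]). *Given $0<a\le b$, $d>0$, $I_0>0$ and an integer $g\ge0$, there is a constant $C=C(g,a,b,d,I_0)$ with the following property. Let $N$ be a flat 3-torus with diameter at most $d$ and injectivity radius at least $I_0$. Let $M\subset N$ be a closed embedded surface, possibly disconnected, of genus $g$ and constant mean curvature $H\in[a,b]$. Then $|M|\le C$.*

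**Previous results.** The proof in [MT] argues by contradiction and gives no explicit constant. It is a blow-up analysis that relies on:

- curvature and radius estimates for embedded constant mean curvature disks;
- limit lamination theorems building on Colding–Minicozzi theory;
- the classification of properly embedded minimal planar domains;
- the Meeks–Yau solution of the Plateau problem, and Alexandrov reflection.

I know of no other proof. The statement fails for $H=0$, by Traizet [T]. Related area bounds are known with the Morse index in place of the genus [S, BST], and in finite-volume hyperbolic 3-manifolds when $H\ge1$ [J].

**What is new.** We prove the following stronger statement, using none of the tools listed above.

**Theorem B.** *Let $M$ be a closed embedded surface, possibly disconnected, of constant mean curvature $H>0$ in a flat 3-torus $N$. Then $M$ bounds an open set $\Omega$ into which its mean curvature vector points. With $V=\operatorname{Vol}(\Omega)$,*
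$$|M|\le 4HV-\frac{2\pi\chi(M)}{3H^2}, \tag{1}$$
$$|M|^2\le 6V\Big(H|M|-\frac{\pi\chi(M)}{H}\Big). \tag{2}$$
*Equality holds in (1) for a round sphere and for a round cylinder about a closed geodesic.*

**Theorem B implies Theorem A.** The mean curvature vector orients $M$, so $-\chi(M)\le 2g$. A closed Euclidean ball of radius $d$ projects onto $N$, so $V\le\frac43\pi d^3$. Hence (1) gives
$$|M|\le \frac{16\pi}{3}\,b\,d^3+\frac{4\pi g}{3a^2}.\qquad\square$$

In particular, the hypothesis on the injectivity radius is unnecessary. Inequality (2) shows that the area grows at most like the square root of the genus:
$$|M|\le 6HV+\sqrt{12\pi gV/H}\le 8\pi b\,d^3+4\pi\sqrt{g\,d^3/a}.$$

**Method and credit.** Let $1/\mu(x)$ be the radius of the largest ball that touches the lifted surface at $x$ and lies on its mean convex side. The proof compares two inequalities:
$$\int_M\frac1\mu\le 3V\qquad\text{and}\qquad \int_M\mu\le 2H|M|-\frac{2\pi\chi(M)}H .$$
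The first says that large area forces $\Omega$ to be thin on average. The second says that bounded genus prevents this.

The two-point method for studying $\mu$ is due to Andrews [A] and Andrews–Langford–McCoy [ALM]. The refined computation in Lemma 3, with its gradient term, is due to Brendle [B1, B2] and, for constant mean curvature, to Andrews–Li [AL]. Niu [N] recently combined this computation with a volume bound for $\int 1/\mu$ to study hypersurfaces of finite index. Lemma 5 slightly sharpens that volume bound in dimension two. Lemma 1 is known (see [RR, MT]), and we prove it by a Frankel-type argument.

The new step is Proposition 4. The gradient term is strong enough to give an inequality for $\Delta\log\mu$, and the integral of that inequality is controlled by Gauss–Bonnet. All five of these statements are proved in full below.

## 2. Notation and two preliminary lemmas

Write $N=\mathbb R^3/\Gamma$, and let $\widetilde M\subset\mathbb R^3$ be the full preimage of $M$. It is properly embedded. We identify functions on $M$ with $\Gamma$-periodic functions on $\widetilde M$.

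Let $\nu$ be the unit normal in the direction of the mean curvature vector, and let $A$ be the second fundamental form with respect to $\nu$. The principal curvatures are $\lambda_1=H+k$ and $\lambda_2=H-k$, with $k\ge0$. For orthonormal principal directions $e_1,e_2$ we have $d\nu(e_i)=-\lambda_ie_i$. The Gauss curvature is $K=\lambda_1\lambda_2$, and $|A|^2=4H^2-2K$.

We use Gauss–Bonnet, and the solvability of $\Delta u=f$ on a closed connected surface when $f$ is smooth with mean zero. We also use two classical identities for constant mean curvature:
$$\Delta\nu=-|A|^2\nu,\qquad\qquad \Delta\log k=2K\quad\text{where }k>0. \tag{3}$$
The second comes from the holomorphicity of the Hopf differential. Indeed, if the metric is $e^{2\omega}|dz|^2$, then $ke^{2\omega}$ is the modulus of a holomorphic function, and $K=-\Delta\omega$.

Let $\Omega$ be the union of those components of $N\setminus M$ into which $\nu$ points at some point of $M$.

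**Lemma 1.** *The vector $-\nu$ never points into $\Omega$. Thus $M=\partial\Omega$, with inner normal $\nu$.*

*Proof.* Cut $N$ open along $M$. If the lemma fails, some component $W$ of the resulting compact manifold has boundary $S_+\sqcup S_-$ with both parts nonempty, where $\nu$ points inward along $S_+$ and outward along $S_-$. Each part is a union of boundary components.

A shortest path in $W$ from $S_+$ to $S_-$ has length $\ell>0$ and meets $\partial W$ only at its ends. It is therefore a straight segment, orthogonal to $\partial W$ at both ends. Lift it to a segment from $x\in\widetilde M$ to $y\in\widetilde M$. Then $y-x=\ell\nu(x)$ and $\nu(y)=\nu(x)$. Nearby segments with ends on $\widetilde M$ also give paths in $W$ from $S_+$ to $S_-$. So $(x,y)$ is a local minimum of $\frac12|y-x|^2$ on $\widetilde M\times\widetilde M$.

Fix $t\in\mathbb R$. Move $x$ and $y$ along geodesics of $\widetilde M$ with initial velocities $e_i$ and $te_i$, where $e_1,e_2$ is an orthonormal basis of $T_x\widetilde M=T_y\widetilde M$. Summing the second derivatives over $i=1,2$ gives
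$$0\le 2(t-1)^2+2H\ell\,(t^2-1).$$
This is false for $t$ slightly less than $1$. $\square$

For distinct $x,y\in\widetilde M$ set
$$Q(x,y)=\frac{2\langle y-x,\nu(x)\rangle}{|y-x|^2},\qquad \mu(x)=\sup_{y\in\widetilde M\setminus\{x\}}Q(x,y).$$
The function $\mu$ is $\Gamma$-periodic.

**Lemma 2.** *The function $\mu$ is finite and continuous, and $\mu\ge\lambda_1\ge H$. At each $x$, either $\mu(x)=\lambda_1(x)$, or $\mu(x)=Q(x,y)$ for some $y\neq x$.*

*Proof.* Near $x$, write $\widetilde M$ as a graph over its tangent plane. As distinct points $x',y'$ tend to $x$, Taylor's formula gives
$$Q(x',y')=A_x(e,e)+o(1),$$
where $e$ is the unit vector along the projection of $y'-x'$ to that plane. Taking $x'=x$ and $e=e_1$ gives $\mu(x)\ge\lambda_1(x)$.

Let $m\in[\mu(x),\infty]$ be the upper limit of $\mu(x')$ as $x'\to x$, with $x'=x$ allowed. Choose $x_j\to x$ and $y_j\ne x_j$ with $Q(x_j,y_j)\to m$. Since $m>0$ and $Q(x_j,y_j)\le 2/|y_j-x_j|$, a subsequence of $y_j$ converges to some $y\in\widetilde M$.

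If $y\ne x$, then $m=Q(x,y)$. If $y=x$, then $m\le\lambda_1(x)$. In both cases $m=\mu(x)<\infty$. This proves finiteness, upper semicontinuity and the stated alternative. Lower semicontinuity holds because $Q(\cdot,y)$ is continuous at $x$ for each $y\neq x$. $\square$

By the definition of $\mu$, for all $x,y\in\widetilde M$ and $t>0$,
$$|y-x-t\nu(x)|^2-t^2\ \ge\ (1-t\mu(x))\,|y-x|^2. \tag{4}$$

## 3. The integral of $\mu$

The next lemma says that $\Delta\log\mu\ge 2H\mu-|A|^2$ in the viscosity sense.

**Lemma 3.** *Let $\psi$ be smooth near $x\in\widetilde M$, with $\psi\ge\mu$ and $\psi(x)=\mu(x)$. Then $\Delta\log\psi\ge 2H\psi-|A|^2$ at $x$.*

*Proof.* We must show that, at $x$,
$$\Delta\psi\ \ge\ \frac{|\nabla\psi|^2}{\psi}+2H\psi^2-|A|^2\psi. \tag{5}$$
By Lemma 2 there are two cases.

**Case 1: $\psi(x)=\lambda_1(x)$.** Then at $x$,
$$2H\psi^2-|A|^2\psi=\lambda_1\lambda_2(\lambda_1-\lambda_2)=2kK.$$
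If $k(x)=0$, then $\psi$ attains its minimum value $H$ at $x$. So $\nabla\psi=0$ and $\Delta\psi\ge0$ there, which is (5).

If $k(x)>0$, then $\psi-k$ is smooth near $x$ and attains its minimum value $H$ at $x$. So $\nabla\psi=\nabla k$ at $x$. By (3) and $k\le\psi$,
$$\Delta\psi\ge\Delta k=\frac{|\nabla k|^2}{k}+2kK\ge\frac{|\nabla\psi|^2}{\psi}+2kK ,$$
which is again (5).

**Case 2: $\psi(x)=Q(x,y)$ for some $y\ne x$.** The function
$$Z(x',y')=\tfrac12\psi(x')|w|^2-\langle w,\nu(x')\rangle,\qquad w=y'-x',$$
is nonnegative near $(x,y)$ in $\widetilde M\times\widetilde M$, and it vanishes at $(x,y)$. From now on everything is evaluated at $(x,y)$, and $\psi,\nu,A,\lambda_i,e_i$ refer to the point $x$.

Put $\psi_i=d\psi(e_i)$ and $s_i=2\langle w,e_i\rangle/|w|^2$. The vanishing of $Z$ and of its derivative in the first variable gives
$$\langle w,\nu\rangle=\tfrac12\psi|w|^2,\qquad \psi_i=(\psi-\lambda_i)s_i. \tag{6}$$

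By (4), the open ball with centre $x+\nu/\psi$ and radius $1/\psi$ misses $\widetilde M$, so it projects into $\Omega$. Its boundary passes through $y$, and hence is tangent to $\widetilde M$ there. By Lemma 1, $\nu(y)$ points toward its centre:
$$\nu(y)=\nu-\psi w .$$
By (6), this is the reflection of $\nu$ in the plane $w^\perp$. Therefore the reflections $e_i-s_iw$ of the vectors $e_i$ form an orthonormal basis of $T_y\widetilde M$.

For $i=1,2$, move $x$ and $y$ along the geodesics of $\widetilde M$ with initial velocities $e_i$ and $e_i-s_iw$. Denoting derivatives at time zero by dots, we have
$$0\le \ddot Z=\tfrac12\ddot\psi|w|^2+2\dot\psi\langle w,\dot w\rangle+\psi|\dot w|^2-2\langle\dot w,\dot\nu\rangle+\langle\psi w-\nu,\ddot w\rangle-\langle w,\ddot\nu\rangle .$$
The first derivatives are $\dot\psi=\psi_i$, $\dot w=-s_iw$ and $\dot\nu=-\lambda_ie_i$. The second derivatives, summed over $i$, are
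$$\sum\ddot\psi=\Delta\psi,\qquad \sum\ddot w=2H\big(\nu(y)-\nu\big)=-2H\psi w,\qquad \sum\ddot\nu=-|A|^2\nu .$$
Sum over $i$ and divide by $\frac12|w|^2$. Term by term, we get
$$0\le\Delta\psi-4\sum\psi_is_i+2\psi\sum s_i^2-2\sum\lambda_is_i^2-2H\psi^2+|A|^2\psi .$$
By (6), this says
$$\Delta\psi\ge 2\sum(\psi-\lambda_i)s_i^2+2H\psi^2-|A|^2\psi .$$
Finally, $|\lambda_i|\le\lambda_1\le\psi$, so $0\le\psi-\lambda_i\le2\psi$. Hence
$$\frac{|\nabla\psi|^2}{\psi}=\sum\frac{(\psi-\lambda_i)^2s_i^2}{\psi}\le2\sum(\psi-\lambda_i)s_i^2,$$
and (5) follows. $\square$

**Proposition 4.** $\displaystyle\int_M\mu\ \le\ \frac1{2H}\int_M|A|^2\ =\ 2H|M|-\frac{2\pi\chi(M)}{H}.$

*Proof.* The equality is Gauss–Bonnet, since $|A|^2=4H^2-2K$.

Suppose the inequality fails. Then the continuous function $F=2H\mu-|A|^2$ has mean $\varepsilon>0$ on some component $M_0$ of $M$. By approximating $F-\varepsilon$ uniformly, choose a smooth function $f<F$ on $M_0$ with mean zero. Solve $\Delta u=f$ on $M_0$, and add a constant to $u$ so that $\min_{M_0}(u-\log\mu)=0$.

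At a point where this minimum is attained, Lemma 3 applies to $\psi=e^u$. It gives $f=\Delta u\ge F$ there, a contradiction. $\square$

## 4. The volume estimate and the proof of Theorem B

**Lemma 5.** $\displaystyle V\ \ge\ \int_M\frac{2\mu-H}{3\mu^2}\ \ge\ \frac13\int_M\frac1\mu .$

*Proof.* If $0<t<1/\mu(x)$, then (4) shows that $x$ is the unique point of $\widetilde M$ nearest to $x+t\nu(x)$. So the map $(x,t)\mapsto x+t\nu(x)$ is injective on the set of such pairs, and its image misses $\widetilde M$. It commutes with $\Gamma$, and hence descends to an injective map
$$\{(x,t):x\in M,\ 0<t<1/\mu(x)\}\longrightarrow\Omega .$$
Since $0\le k\le\mu-H$, its Jacobian satisfies
$$(1-t\lambda_1)(1-t\lambda_2)=(1-tH)^2-t^2k^2\ \ge\ (1-tH)^2-t^2(\mu-H)^2 .$$
The integral of the right side over $0<t<1/\mu$ is $(2\mu-H)/(3\mu^2)$. This proves the first inequality. The second follows from $\mu\ge H$. $\square$

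**Proof of Theorem B.** The set $\Omega$ is given by Lemma 1. By Cauchy–Schwarz, Lemma 5 and Proposition 4,
$$|M|^2\le\int_M\frac1\mu\,\int_M\mu\le 3V\Big(2H|M|-\frac{2\pi\chi(M)}H\Big).$$
This is (2), which already implies Theorem A.

For (1), use the identity
$$\frac{2\mu-H}{3\mu^2}-\frac{5H-\mu}{12H^2}=\frac{(\mu-H)(\mu-2H)^2}{12H^2\mu^2}.$$
The right side is nonnegative, so Lemma 5 and Proposition 4 give
$$12H^2V\ \ge\ 5H|M|-\int_M\mu\ \ge\ 3H|M|+\frac{2\pi\chi(M)}H .$$
This is (1).

A round sphere has $|M|=4\pi/H^2$, $V=4\pi/(3H^3)$ and $\chi=2$. A round cylinder about a closed geodesic of length $L$ has $|M|=\pi L/H$, $V=\pi L/(4H^2)$ and $\chi=0$. Both give equality in (1). $\blacksquare$
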